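\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\codeg}{codeg}

\title{Sparse 5-cycle removal without a bound on 4-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conlon, Fox, Sudakov, and Zhao proved a 5-cycle removal lemma for $n$-vertex graphs with $o(n^2)$ 4-cycles. We replace their hypothesis by a weaker expansion condition, and show that in this generality an exponential loss over the dense case is unavoidable. In particular:
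\begin{itemize}
\item If $H$ is bipartite with all degrees at most $2$ on one side, then an $H$-free graph with $o(n^{5/2})$ 5-cycles is within $o(n^{3/2})$ edge deletions of being $\{C_3,C_5\}$-free.
\item The same holds for graphs in which any $\sqrt n$ vertices send $o(n)$ edges to any $o(n)$ vertices.
\item There are graphs obeying the K\H{o}v\'ari--S\'os--Tur\'an bound on all sets of at least $\sqrt n$ vertices that have $n^{3/2}e^{-O(\sqrt{\log\log n})}$ edges, each in exactly one 5-cycle.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

The graph removal lemma, which goes back to Ruzsa and Szemer\'edi~\cite{RSz}, says that a graph with few copies of a fixed graph is close to one with none. Closeness is measured on the scale $n^2$, so the lemma has no content for sparse graphs, and its natural rescaling is false. Most sparse versions therefore assume that the graph lies inside a random or pseudorandom host. Conlon, Fox, Sudakov, and Zhao found that, for 5-cycles, a bound on the number of 4-cycles can take the place of the host.

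\begin{theorem}[{\cite[Theorem 1.2]{CFSZ}}]\label{thm:cfsz}
If an $n$-vertex graph has $o(n^2)$ copies of $C_4$ and $o(n^{5/2})$ copies of $C_5$, then some $o(n^{3/2})$ edges meet all of its triangles and 5-cycles.
\end{theorem}

We show that it is enough for certain sets of vertices to expand. We then ask how large $n$ must be before such a lemma takes effect. The regularity method gives a threshold exponential in the reciprocal of the constant in the dense removal lemma, whereas Behrend's construction gives only a quasipolynomial lower bound. A recursive construction shows that the exponential is needed.

\vspace{2mm}

\textit{Notation.} We write $e(A,B)$ for the number of adjacent pairs in $A\times B$ and put $\codeg(x,y)=|N(x)\cap N(y)|$, allowing $x=y$. The \emph{maximum codegree} is taken over distinct vertices. Statements involving $o(\cdot)$ refer to sequences of graphs with $n\to\infty$, and $p$ may depend on $n$. The letters $c$ and $C$ denote positive absolute constants.

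\subsection{Removal in expanding graphs}

Call a sequence of $n$-vertex graphs \emph{$p$-expanding} if for every $\xi>0$ there is $\gamma\in(0,1]$ such that, for each fixed $\beta>0$ and all sufficiently large $n$,
\begin{enumerate}
\item[(E1)] $e(A,B)\le \xi pn|A|$ whenever $|A|\ge\beta n$ and $|B|\le\gamma n$;
\item[(E2)] all but at most $\xi n$ vertices $v$ satisfy $e(N(v),B)\le \xi p^2n^2$ whenever $|B|\le\gamma n$.
\end{enumerate}
Thus neither a linear-sized set nor a typical neighborhood can concentrate its edges on a small set.

\begin{theorem}\label{thm:main}
Let $n^{-1/2}\le p\le 1$. A $p$-expanding $n$-vertex graph with $o(p^5n^5)$ copies of $C_5$ can be made $\{C_3,C_5\}$-free by deleting $o(pn^2)$ edges.
\end{theorem}

We give three corollaries. The first, with $p=n^{-1/2}$ and $t=1$, asks only that $o(n^2)$ paths of length two lie in a 4-cycle. It therefore contains Theorem~\ref{thm:cfsz}.

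\begin{corollary}\label{cor:paths}
Fix $t\ge1$. Theorem~\ref{thm:main} applies to graphs in which only $o(p^2n^3)$ paths of length two have ends with more than $tp^2n$ common neighbors.
\end{corollary}

The second involves nothing but edge densities.

\begin{corollary}\label{cor:spots}
In Theorem~\ref{thm:main}, expansion may be replaced by the following condition: for every $\xi>0$ there is $\gamma>0$ such that, for large $n$, we have $e(A,B)\le\xi p^2n^2$ whenever $|A|\le pn$ and $|B|\le\gamma n$.
\end{corollary}

If $H$ is bipartite with all degrees at most $r$ on one side, then $H$-free graphs have $O(n^{2-1/r})$ edges, by results of F\"uredi~\cite{Fur} and Alon, Krivelevich, and Sudakov~\cite{AKS}. Removal holds at this scale for every such $H$.

\begin{corollary}\label{cor:H}
Fix $r\ge2$ and a bipartite graph $H$ with all degrees at most $r$ on one side. An $n$-vertex $H$-free graph with $o(n^{5-5/r})$ copies of $C_5$ can be made $\{C_3,C_5\}$-free by deleting $o(n^{2-1/r})$ edges.
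\end{corollary}

Since $e(N(v),B)=\sum_{x\in B}\codeg(v,x)$, the Cauchy--Schwarz inequality shows that (E2) holds in any graph with $O(p^4n^4)$ 4-cycles. The next statement therefore shows that (E1) cannot be omitted. It also shows that $o(n^2)$ cannot be relaxed to $O(n^2)$ in Theorem~\ref{thm:cfsz}, even if only $O(n^{3/2})$ 5-cycles are allowed.

\begin{proposition}\label{prop:bigO}
There are $n$-vertex graphs with $\Theta(n^{3/2})$ edges and $O(n^2)$ copies of $C_4$ in which every edge lies in exactly one 5-cycle.
\end{proposition}

\emph{Related results.}
Our proof follows the transference scheme of~\cite{CFSZ} and uses the regularity lemma proved there. The general removal statement \cite[Proposition 4.2]{CFSZ} assumes a dense pairs condition, which corresponds to (E1), and $O(p^4n^4)$ 4-cycles. Its extensions to longer cycles by Pascadi~\cite{Pas} and N.~Zhang~\cite{Zha} also assume a bound on even cycles. The idea that unbalanced Zarankiewicz bounds control both dense pairs and second neighborhoods is due to Allen, Keevash, Sudakov, and Verstra\"ete~\cite{AKSV}. We use (E2) to make the normalized codegrees uniformly integrable. L.~Zhang, Guo, Liu, Hu, Ma, and Hong~\cite{ZGL} recently used such integrability to find 5-cycles in edge-disjoint unions of triangles. That result concerns the removal of triangles rather than of 5-cycles.

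\subsection{Quantitative bounds}

Call an $n$-vertex graph \emph{$p$-sparse} if it obeys the K\H{o}v\'ari--S\'os--Tur\'an-type bound
\[
e(A,B)\le p|A|\sqrt{n|B|}\qquad\text{whenever } |A|,|B|\ge pn.
\]
By \eqref{eq:cs} below, a graph of maximum codegree at most $t$, where $t\ge1$, is $2\sqrt{t/n}$-sparse. This includes $C_4$-free graphs.

Two functions describe the dense problem. Let $W\colon\Omega^2\to[0,1]$ be symmetric, where $\Omega$ is a finite probability space, and put $t(C_5,W)=\EE\prod_{i\in\ZZ/5\ZZ}W(x_i,x_{i+1})$. Call $W$ \emph{$\epsilon$-removable} if there is a symmetric $S\subseteq\Omega^2$ with $\EE W1_S\le\epsilon$ and $t(C_5,W1_{\Omega^2\setminus S})=0$. Let $\delta(\epsilon)$ be the largest number in $(0,\epsilon]$ such that every $W$ with $t(C_5,W)<\delta(\epsilon)$ is $\epsilon$-removable. Its existence is the weighted form of the dense removal lemma \cite[Theorem 4.1]{CFSZ}.

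A \emph{pentagon system} is a graph with five parts of equal size, indexed by $\ZZ/5\ZZ$, in which every edge joins consecutive parts and lies in exactly one 5-cycle. Each 5-cycle, or \emph{pentagon}, has one vertex in each part. Let $\rho(m)m^2$ be the maximum number of pentagons in such a system with parts of size $m$. Behrend's construction gives
\begin{equation}\label{eq:behrend}
\rho(m)\ge e^{-C\sqrt{\log m}}\qquad\text{and}\qquad\delta(\epsilon)\le\epsilon^{c\log(1/\epsilon)}.
\end{equation}

\begin{theorem}\label{thm:upper}
Let $0<\epsilon<1$, $\delta=\delta(\epsilon^2/300)$, $n\ge\exp(C\delta^{-10})$, and $n^{-1/2}\le p\le n^{-1/4}$. A $p$-sparse $n$-vertex graph with at most $\delta p^5n^5$ copies of $C_5$ can be made $\{C_3,C_5\}$-free by deleting at most $\epsilon pn^2$ edges.
\end{theorem}

For $C_4$-free graphs, a bound of this shape is implicit in~\cite{CFSZ}. Our second main result goes in the other direction. It turns a dense example into a sparse one on exponentially more vertices.

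\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, $n^{-1/2}\le p\le n^{-1/4}$, and $(\log n)^2\le m\le(\log n)^3$. There is a $p$-sparse $n$-vertex graph with at least
\[
c\rho(m)^2pn^2\ge e^{-C\sqrt{\log\log n}}\,pn^2
\]
edges in which every edge lies in exactly one 5-cycle. If $p^2n\ge50\log n$, then the graph can also be taken to have maximum codegree at most $p^2n$.
\end{theorem}

Using Behrend's construction directly, as in \cite[Proposition 1.7]{CFSZ}, gives $e^{-C\sqrt{\log n}}$ in place of $e^{-C\sqrt{\log\log n}}$. To compare the two theorems, let $n_0(\epsilon)$ be the least integer such that, for $n\ge n_0(\epsilon)$, every $n^{-1/2}$-sparse $n$-vertex graph with each edge in exactly one 5-cycle has at most $\epsilon n^{3/2}$ edges.

\begin{corollary}\label{cor:tight}
For all sufficiently small $\epsilon>0$,
\[
(1/\epsilon)^{c\log(1/\epsilon)}\le\log n_0(\epsilon)\le C\delta(c\epsilon^2)^{-10}.
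\]
If the dense removal lemma has at most exponential bounds, that is, if $\delta(\epsilon)\ge\exp(-\epsilon^{-O(1)})$, then $\log n_0(\epsilon)=\delta(\epsilon^{\Theta(1)})^{-\Theta(1)}$.
\end{corollary}

\begin{remark}
Two gaps remain. The last assertion is conditional, since the general upper bound for $1/\delta(\epsilon)$ is of tower type~\cite{Fox}. Also, the graphs in Theorem~\ref{thm:lower} need not be $C_4$-free, and we do not know whether the same lower bound holds for $C_4$-free graphs. The theorem does show that an upper bound smaller than ours for $C_4$-free graphs, if it went below the density in Theorem~\ref{thm:lower}, could not hold uniformly in the maximum codegree.
\end{remark}

\section{A counting lemma for 5-cycles}\label{sec:count}

Let $V$ be a finite probability space. For $f,g\colon V^2\to\mathbb R$, put $(f\circ g)(x,y)=\EE_z f(x,z)g(z,y)$ and
\[
\norm{f}_\square=\max_{a,b\colon V\to[0,1]}\bigl|\EE_{x,y}f(x,y)a(x)b(y)\bigr|.
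\]
As in \cite[Section 3]{CFSZ}, we view a 5-cycle as a triangle with two sides given by $f\circ f$, and we truncate these sides. We order the steps so that the truncation error is never multiplied by the truncation level. No second moment bound is then needed.

\begin{lemma}\label{lem:count}
Let $f\colon V^2\to[0,\infty)$ and $g\colon V^2\to[0,1]$ be symmetric, with $\EE_yf(x,y)\le1$ for all $x$ and $\norm{f-g}_\square\le\theta$. Let $L\ge1$ and suppose that $F=f\circ f$ satisfies $\EE F1_{F>L}\le\eta$. Then
\[
t(C_5,f)\ge t(C_5,g)-2\eta-5L^2\theta.
\]
\end{lemma}

\begin{proof}
Let $J=g\circ g$, so that $0\le J\le1$. As operators, $f$ and $g$ both preserve the class of $[0,1]$-valued functions. Hence the identity $F-J=(f-g)\circ f+g\circ(f-g)$ gives $\norm{F-J}_\square\le2\theta$.

Write $\Phi(P,Q,R)=\EE_{x,y,z}P(z,x)Q(z,y)R(x,y)$. If two of the arguments are nonnegative, then $|\Phi|$ is at most the product of their maxima and the cut norm of the third. To see this, fix the variable on which the third does not depend. With $F'=F1_{F\le L}$, we obtain
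\begin{align*}
t(C_5,f)\ge\Phi(F',F',f)&\ge\Phi(F',F',g)-L^2\theta,\\
\Phi(F',F',g)\ge\Phi(F,F',g)-\eta&\ge\Phi(J,F',g)-\eta-2L\theta,\\
\Phi(J,F',g)\ge\Phi(J,F,g)-\eta&\ge\Phi(J,J,g)-\eta-2\theta.
\end{align*}
The first inequality on the second line uses $g\le1$ and $\EE_yF'(z,y)\le1$. As $\Phi(J,J,g)=t(C_5,g)$, the lemma follows.
\end{proof}

\section{Removal lemmas in expanding graphs}\label{sec:removal}

For a partition $\cP$ of $V$, let $f_\cP$ be obtained by averaging $f$ over each product of two parts. We use the following sparse weak regularity lemma.

\begin{theorem}[{\cite[Theorem 2.2]{CFSZ}}]\label{thm:reg}
For every $\theta>0$ and symmetric $f\colon V^2\to[0,\infty)$, some partition $\cP$ with at most $2^{32\EE f/\theta^2}$ parts satisfies $\norm{(f-f_\cP)1_{f_\cP\le1}}_\square\le\theta$.
\end{theorem}

A pair $(V_i,V_j)$ of parts, possibly equal, is \emph{$q$-dense} if $e(V_i,V_j)>q|V_i||V_j|$. Both of our removal theorems come from the next statement.

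\begin{proposition}\label{prop:removal}
Let $0<\alpha<1$ and $L\ge1$, and put $\eta=\delta(\alpha)/100$ and $M=2^{32L^4/\eta^2}$. Let $q\ge n^{-1/2}$ with $qn\ge L/\eta$. Suppose that $G$ has $n$ vertices and maximum degree at most $qn$, and that
\begin{enumerate}
\item[(a)] in every partition into at most $M$ parts, at most $\alpha qn^2$ edges lie in $q$-dense pairs;
\item[(b)] the sum of $\codeg(x,y)$ over all $(x,y)$ with $\codeg(x,y)>Lq^2n$ is at most $\eta q^2n^3$;
\item[(c)] $G$ has at most $\eta q^5n^5$ copies of $C_5$.
\end{enumerate}
Then $G$ can be made $\{C_3,C_5\}$-free by deleting at most $2\alpha qn^2$ edges.
\end{proposition}

\begin{proof}
Give $V=V(G)$ the uniform measure and let $f=q^{-1}1_G$. Then $\EE_yf(x,y)\le1$ for all $x$. Moreover, $F=f\circ f$ equals $\codeg/(q^2n)$, so (b) says that $\EE F1_{F>L}\le\eta$.

By (b), the number of closed walks of length three is at most $\eta q^2n^3+qn^2\cdot Lq^2n$. A closed walk of length five that repeats a vertex consists of such a walk and a step out and back, in one of five positions. Together with (c), this gives
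\[
t(C_5,f)\le10\eta+\frac{5qn(\eta q^2n^3+Lq^3n^3)}{q^5n^5}\le20\eta.
\]

Apply Theorem~\ref{thm:reg} with $\theta=\eta/L^2$ to obtain $\cP$ with at most $M$ parts. Put $\tilde f=f1_{f_\cP\le1}$ and $g=f_\cP1_{f_\cP\le1}$. Since $\tilde f\le f$, Lemma~\ref{lem:count} applies to $\tilde f$ and $g$, and gives $t(C_5,g)\le27\eta<\delta(\alpha)$. So $g$, viewed as a function on pairs of parts weighted by their sizes, is $\alpha$-removable, by means of a set $S$ say.

Delete the edges in $q$-dense pairs, and then the remaining edges in pairs from $S$. Each step deletes at most $\alpha qn^2$ edges. Every surviving edge lies in a pair outside $S$ on which $g$ is positive. Hence no closed walk of length five survives, and so no triangle or 5-cycle does.
\end{proof}

Condition (E1) supplies both the degree bound and (a).

\begin{lemma}\label{lem:dense}
Let $0<\beta\le\gamma\le1$, $\gamma n\ge1$, and $K\ge4\xi/\gamma$. Suppose that an $n$-vertex graph satisfies the inequality in \textup{(E1)} with these parameters. Then at most $\xi pn^2$ edges meet a vertex of degree greater than $Kpn$. Moreover, in every partition into at most $\gamma/\beta$ parts, at most $3\xi pn^2$ edges lie in $Kp$-dense pairs.
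\end{lemma}

\begin{proof}
Taking $A=V$ shows that any set of at most $\gamma n$ vertices meets at most $\xi pn^2$ edges. An arbitrary set $B$ splits into at most $1+2|B|/(\gamma n)$ such sets, so
\begin{equation}\label{eq:split}
e(A,B)\le\xi pn|A|+\tfrac12Kp|A||B|\qquad\text{whenever }|A|\ge\beta n.
\end{equation}
With $B=V$, this shows that fewer than $\beta n$ vertices have degree greater than $Kpn$, and the first claim follows.

For the second, the parts of size less than $\beta n$ contain at most $\gamma n$ vertices in all, so they meet at most $\xi pn^2$ edges. For any other part $V_i$, let $B_i$ be the union of the parts with which it forms a $Kp$-dense pair. Then $e(V_i,B_i)\ge Kp|V_i||B_i|$, so \eqref{eq:split} gives $e(V_i,B_i)\le2\xi pn|V_i|$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\xi<1/7$ and let $\gamma$ be as in the definition of expansion. Put
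\[
K=\max\{1,4\xi/\gamma\},\qquad q=Kp,\qquad\alpha=3\xi/K,\qquad\eta=\delta(\alpha)/100.
\]
Let $\gamma'$ be the constant that the same definition gives for $\eta/2$ in place of $\xi$. Put $L=1/\gamma'$, let $M$ be as in Proposition~\ref{prop:removal}, and put $\beta=\gamma/M$. None of these constants, apart from $q$, depends on $n$, which we take to be large.

Obtain $G'$ from the given graph $G$ by deleting all edges at vertices of degree greater than $qn$. By Lemma~\ref{lem:dense}, this costs at most $\xi pn^2$ edges, and $G'$ satisfies (a). For a vertex $v$, let $B_v=\{x:\codeg_{G'}(v,x)>Lq^2n\}$. Since $\sum_x\codeg_{G'}(v,x)\le q^2n^2$, we have
\begin{equation}\label{eq:Bv}
|B_v|\le n/L\qquad\text{and}\qquad\sum_{x\in B_v}\codeg_{G'}(v,x)\le e_G(N_{G'}(v),B_v).
\end{equation}
By (E2), the sum in \eqref{eq:Bv} is at most $\eta q^2n^2/2$ for all but $\eta n/2$ vertices $v$. It is always at most $q^2n^2$, so (b) holds. Condition (c) holds for large $n$. Proposition~\ref{prop:removal} now makes $G'$ free of triangles and 5-cycles at a further cost of $2\alpha qn^2=6\xi pn^2$ edges. As $\xi$ was arbitrary, we are done.
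\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We run the same argument with $\xi=\epsilon/7$ and $\gamma=\xi^2/4$. Then $K=16/\xi$, $\alpha\ge\epsilon^2/300$, and $\eta\ge\delta/100$. This time take $L=\eta^{-2}$ and $\beta=p$. Since $M=2^{32\eta^{-10}}$, the assumptions on $n$ and $p$ ensure that $Mp\le\gamma$, $Lp\le1$, and $qn\ge L/\eta$.

If $|A|\ge pn$ and $|B|\le\gamma n$, then enlarging $B$ to size $\lceil\gamma n\rceil$ gives $e(A,B)\le\sqrt{2\gamma}\,pn|A|\le\xi pn|A|$. So Lemma~\ref{lem:dense} applies. Enlarging $N_{G'}(v)$ to size $\lceil qn\rceil$ and $B_v$ to size $\lceil n/L\rceil$ bounds the sum in \eqref{eq:Bv} by
\[
p\cdot2qn\cdot n\sqrt{2/L}\le\eta q^2n^2,
\]
which gives (b). Finally, (c) holds because $\delta\le\eta K^5$. At most $7\xi pn^2=\epsilon pn^2$ edges are deleted.
\end{proof}

\section{Corollaries of the removal lemma}\label{sec:cor}

Write $d_A(b)=|N(b)\cap A|$. Applying the Cauchy--Schwarz inequality to the numbers $\max\{d_A(b)-1,0\}$ for $b\in B$, we see that every graph satisfies
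\begin{equation}\label{eq:cs}
e(A,B)\le|B|+\Bigl(|B|\sum_{x,y\in A,\ x\ne y}\codeg(x,y)\Bigr)^{1/2}.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:paths}]
Given $0<\xi<1$, let $\gamma=\xi^2/(8t)$. If $|A|\ge\beta n$ and $n$ is large, the sum in \eqref{eq:cs} is at most $tp^2n|A|^2+o(p^2n^3)\le2tp^2n|A|^2$. This gives (E1), and it shows that there are $O(pn^2)$ edges. Let $h(v)$ be the number of paths of length two that start at $v$ and whose ends have codegree greater than $tp^2n$. Then
\[
e(N(v),B)\le tp^2n|B|+\deg(v)+h(v).
\]
The average of $\deg(v)+h(v)$ is $o(p^2n^2)$, so (E2) follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spots}]
By passing to subsequences, we may assume that either $p\ge p_0$ for some fixed $p_0>0$, or $p\to0$. In the first case every graph is $p$-expanding, with $\gamma=\min\{1,\xi p_0^2\}$.

In the second case, split a given set $A$ into pieces of size at most $pn$. This shows that for every $\xi'>0$ there is $\gamma>0$ such that, for large $n$,
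\[
e(A,B)\le\xi'pn(pn+2|A|)\qquad\text{for all $A$ and all $B$ with }|B|\le\gamma n.
\]
This gives (E1), and it shows that there are $O(pn^2)$ edges. So all but $\xi n$ vertices have degree at most $Kpn$, for some $K=K(\xi)\ge1$. Taking $\xi'=\xi/(1+2K)$ gives (E2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:H}]
We need an unbalanced form of the bound from~\cite{Fur,AKS}, which follows from the usual argument. Let $h=\max\{|V(H)|,r\}$, and call a set of $r$ vertices \emph{light} if it has fewer than $h$ common neighbors. In an $H$-free graph, every set of $h$ vertices has a light subset. Otherwise we could place the unrestricted side of $H$ in that set and embed the other side greedily.

By averaging, if $d_A(b)\ge h$, then at least a $1/\binom hr$ fraction of the $r$-subsets of $N(b)\cap A$ are light. Hence
\[
\sum_{b:\,d_A(b)\ge h}\binom{d_A(b)}r\le h\binom hr\binom{|A|}r,
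\]
and H\"older's inequality gives $e(A,B)=O_H(|A||B|^{1-1/r}+|B|)$. Let $p=n^{-1/r}$. For $|A|\le pn$ and $|B|\le\gamma n$, this bound is $O_H(\gamma^{1-1/r}p^2n^2)$. So Corollary~\ref{cor:spots} applies.
\end{proof}

\section{Constructions}\label{sec:constr}

We first recall the source of \eqref{eq:behrend}. By Behrend's method \cite{Beh} (see \cite[Theorem 2.3]{Ruz}), for large $m$ there is a set $X$ of at least $me^{-C\sqrt{\log m}}$ integers in $[1,m/5]$ in which $x_1+x_2+x_3+x_4=4x_5$ has only constant solutions. The tuples $(s,s+x,\dots,s+4x)$, for $s\in\ZZ/m\ZZ$ and $x\in X$, form a pentagon system in which every vertex lies in exactly $|X|$ pentagons. Moreover, the adjacency matrix of an extremal pentagon system shows that $\delta(\rho(m)/25)\le m^{-3}$.

We use Chernoff's bound in two forms. If $S$ is a sum of independent random variables with values in $[0,b]$ and $\EE S\le\mu$, then, for $\ell,s>0$,
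\begin{equation}\label{eq:chernoff}
\PP(S>2\mu+b\ell)\le e^{-\ell}\qquad\text{and}\qquad\PP(S\ge s)\le(e\mu/s)^{s/b}.
\end{equation}
The same bounds hold, with $b=1$, for hypergeometric variables \cite[Theorem 4]{Hoe}.

Let $\Gamma$ and $G$ be pentagon systems with parts of sizes $m$ and $N$. Define a random graph $\Gamma[G]$ on $V(\Gamma)\times[N]$ as follows. For each pentagon $P=(a_1,\dots,a_5)$ of $\Gamma$, insert a copy $G_P$ of $G$, mapping its $i$-th part onto $\{a_i\}\times[N]$ by a uniformly random bijection. All the bijections are independent. The copies are edge-disjoint. Every 5-cycle of $\Gamma[G]$ projects to a pentagon $P$ of $\Gamma$ and hence lies in $G_P$. So $\Gamma[G]$ is always a pentagon system.

Placing independent random graphs in edge-disjoint blocks is a familiar device; see, for example,~\cite{Con}. Here we iterate it. Without the random bijections we would get a tensor power of $\Gamma$, in which the ratio of the maximum codegree to the average grows at each step. With them, this ratio stays polynomial in $1/\rho(m)$ until the number of vertices is exponential in a power of $m$.

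\begin{lemma}\label{lem:step}
Suppose that $G$ has $ND$ pentagons, at most $\Delta$ through each vertex, and maximum codegree at most $\Lambda$. Let $N\ge2$, $n\ge5mN$, and $\ell=10\log n$. With positive probability, every vertex of $\Gamma[G]$ lies in at most $2mD+\ell\Delta$ pentagons and the maximum codegree is at most
\[
20m\Delta^2/N+2m\ell+\ell\Lambda.
\]
\end{lemma}

\begin{proof}
A vertex of $\Gamma$ lies in at most $m$ pentagons. So the number of pentagons through a vertex of $\Gamma[G]$ is a sum of at most $m$ independent variables in $[0,\Delta]$, each of mean $D$. It exceeds $2mD+\ell\Delta$ with probability at most $e^{-\ell}$.

Now fix distinct vertices $x$ and $x'$, lying over vertices $a$ and $a'$ of $\Gamma$. A common neighbor lies over one of at most $2m$ vertices $b$ adjacent to both $a$ and $a'$. Let $P$ and $P'$ be the pentagons containing $ab$ and $a'b$.

Suppose that $P\ne P'$. Given their sizes, which are at most $\Delta$, the neighborhoods of $x$ and $x'$ in $\{b\}\times[N]$ are independent uniformly random sets. So they share at most $2\Delta^2/N+\ell$ vertices, except with probability $e^{-\ell}$.

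The common neighbors with $P=P'$ number $\sum_P\codeg_{G_P}(x,x')$, where the sum is over the at most $m$ pentagons containing $a$ and $a'$. The terms are independent and lie in $[0,\Lambda]$. At most $4\Delta^2$ walks of length two start at any vertex of $G$. Given the preimage of $x$ in $G$, that of $x'$ is uniform among at least $N/2$ vertices. So each term has mean at most $8\Delta^2/N$, and the sum is at most $16m\Delta^2/N+\ell\Lambda$, except with probability $e^{-\ell}$.

We have excluded at most $n^4$ events, each of probability at most $n^{-10}$. Adding the contributions gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $\rho=\rho(m)$, $d=\rho m$, and $\ell=10\log n$. Let $\Gamma$ have parts of size $m$ and $md$ pentagons. By \eqref{eq:behrend} we have $\rho\ge m^{-1/10}$, and so $d\ge\rho^2m\ge4\ell$.

Let $k$ be the largest integer with $m^{k+1}\le n/5$. Put $N_0=\lfloor n/(5m^k)\rfloor$ and $N_j=N_0m^j$. Then $m\le N_0<m^2$ and $n/10\le N_k\le n/5$. Let $G_0$ consist of $N_0$ vertex-disjoint pentagons, and let $G_{j+1}$ be an outcome of $\Gamma[G_j]$ given by Lemma~\ref{lem:step}. Then $G_j$ has parts of size $N_j$ and $N_jd^j$ pentagons.

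Let $\Delta_j$ be the largest number of pentagons through a vertex of $G_j$, and let $\Lambda_j$ be its maximum codegree. Put $u_j=d^{2j}/N_j$, so that $u_{j+1}=\rho^2mu_j\ge4\ell u_j$. We claim that
\[
\Delta_j\le4\rho^{-1}d^j\qquad\text{and}\qquad\Lambda_j\le640\rho^{-4}u_j+2m(2\ell)^j.
\]
Both bounds hold for $j=0$. Given them for $j$, Lemma~\ref{lem:step} yields
\begin{align*}
\Delta_{j+1}&\le2\rho^{-1}d^{j+1}+4\ell\rho^{-1}d^j\le4\rho^{-1}d^{j+1},\\
\Lambda_{j+1}&\le320\rho^{-4}u_{j+1}+2m\ell+160\rho^{-4}u_{j+1}+2m\ell(2\ell)^j\le640\rho^{-4}u_{j+1}+2m(2\ell)^{j+1},
\end{align*}
which proves the claim.

Since $k\ge\log n/(4\log\log n)$, we have $u_k\ge(4\ell)^k/m^2\ge2m(2\ell)^k$. Put
\[
p_*=d^k/N_k=\rho^k/N_0\ge n^{-1/10}m^{-2}\ge n^{-1/4}.
\]
As $u_k=p_*^2N_k$, the graph $G_k$ has maximum degree at most $2\rho^{-1}p_*n$, and $\Lambda_k\le130\rho^{-4}p_*^2n$. Add isolated vertices to bring the total to $n$. If $|A|\ge\sqrt n\ge1/p_*$, then $\sum_bd_A(b)^2\le132\rho^{-4}p_*^2n|A|^2$. By the Cauchy--Schwarz inequality,
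\begin{equation}\label{eq:Gk}
e_{G_k}(A,B)\le12\rho^{-2}p_*|A|\sqrt{n|B|}.
\end{equation}

Form $G$ by keeping each pentagon of $G_k$ independently with probability $\sigma=\kappa\rho^2p/p_*$, where $\kappa>0$ is a small absolute constant. Each edge of $G$ lies in exactly one 5-cycle. The number of pentagons kept is binomial with mean $\kappa\rho^2pN_k^2$, so with high probability it is at least $c\rho^2pn^2$.

To see that $G$ is $p$-sparse, fix sets $A$ and $B$ of sizes $a,b\ge pn$, and let $s=pa\sqrt{nb}\ge a\sqrt b$. By \eqref{eq:Gk}, the mean of $e_G(A,B)$ is at most $12\kappa s$. Each pentagon contributes at most $10$. So, for $\kappa$ small enough, \eqref{eq:chernoff} gives $\PP(e_G(A,B)\ge s)\le e^{-4s}$. Since $a,b\ge\sqrt n$, the number of pairs of sets with these sizes is at most
\[
\exp\bigl(a\log n+b\log(en/b)\bigr)\le\exp\bigl(a\sqrt b+2\sqrt{nb}\bigr)\le e^{3s}.
\]
The total failure probability is therefore at most $n^2e^{-\sqrt n}$.

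It remains to bound the codegrees. Two pentagons of a pentagon system share at most one vertex. Otherwise they would share an edge, or we could exchange paths of length two between them to get a second 5-cycle through some edge. Given distinct $x$ and $x'$, ignore the vertices of the pentagon through both, if there is one. As $y$ ranges over their other common neighbors in one part, the pentagons containing the edges $xy$ and $x'y$ are all different. So these common neighbors survive independently, each with probability $\sigma^2$. At most two parts are involved. By \eqref{eq:chernoff} and a union bound, with high probability the maximum codegree of $G$ is at most
\[
5+2(2\sigma^2\Lambda_k+\ell)\le5+520\kappa^2p^2n+20\log n.
\]
This is at most $p^2n$ when $p^2n\ge50\log n$.
\end{proof}

If we only need to control the total number of 4-cycles, we can keep $\Gamma$ fixed.

\begin{proof}[Proof of Proposition~\ref{prop:bigO}]
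Fix a large $m$ and a pentagon system $\Gamma$ with parts of size $m$ in which every vertex lies in exactly $d\ge m^{9/10}$ pentagons. Implied constants may depend on $m$. Let $G_0$ consist of four vertex-disjoint pentagons, and let $G_{j+1}$ be an outcome of $\Gamma[G_j]$ with the fewest 4-cycles. Then $G_j$ has parts of size $N_j=4m^j$, and each of its vertices has exactly $d^j$ neighbors in each adjacent part. Let $Q_j$ be its number of 4-cycles.

Exactly $mdQ_j$ of the 4-cycles of $\Gamma[G_j]$ lie in a single copy of $G_j$. There are $O(N_j^4)$ other potential 4-cycles. The edges of each split into forests belonging to different copies. By regularity, a given forest with $e\le3$ edges lies in its copy with probability $O((d^j/N_j)^e)$. As the copies are independent,
\[
Q_{j+1}\le mdQ_j+O(d^{4j}).
\]
Since $md\le d^4/2$, it follows that $Q_j=O(d^{4j})$.

Take the largest $k$ with $5N_k\le n$, and keep each pentagon of $G_k$ independently with probability $\sigma=\sqrt n/d^k\le1$. With high probability $\Theta(n^{3/2})$ pentagons remain. The edges of any 4-cycle lie in four different pentagons. Indeed, two adjacent edges in one pentagon would give a second 5-cycle through its other edges. Two opposite edges in one pentagon would put the four vertices in different parts, which is impossible. So the expected number of surviving 4-cycles is $\sigma^4Q_k=O(n^2)$. Apply Markov's inequality and add isolated vertices.
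\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
The lower bound follows from Theorem~\ref{thm:lower}. A graph as in the definition of $n_0(\epsilon)$ has at most $n^{3/2}$ 5-cycles, and a fifth of its edges must be deleted to destroy them. So the upper bound follows from Theorem~\ref{thm:upper} with $\epsilon/5$ in place of $\epsilon$.

Now suppose that $\delta(\epsilon)\ge\exp(-\epsilon^{-O(1)})$. For small $\epsilon$, Lemma~\ref{lem:equiv} below and \eqref{eq:behrend} give an integer $m\ge\delta(\epsilon)^{-1/4}$ with $\rho(m)\ge\epsilon^{O(1)}$. Theorem~\ref{thm:lower} with $n=\lfloor e^{\sqrt m}\rfloor$ then shows that $\log n_0(\epsilon^{K})\ge\delta(\epsilon)^{-1/8}$ for some constant $K$.
\end{proof}

\appendix

\section{Connecting the dense removal lemma to pentagon systems}

We spread the 5-cycles evenly over the edges and then sample, as Fox and Zhao~\cite{FZ} do for triangles. An extra step is needed because two 5-cycles can share more than one edge.

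\begin{lemma}\label{lem:equiv}
Let $0<\epsilon<1$ and $T=(4/\epsilon)\log(2/\delta(\epsilon/2))$. There is an integer $m\ge\delta(\epsilon)^{-1/3}T^{-C}$ with $\rho(m)\ge T^{-C}$.
\end{lemma}

\begin{proof}
If $\delta(\epsilon)=\epsilon$, then $m=1$ works. Otherwise some $U$ with $t(C_5,U)<2\delta(\epsilon)$ is not $\epsilon$-removable. We may assume that every point of its underlying space has positive measure. A symmetric $W$ with $0\le W\le U$ and $\EE(U-W)\le\epsilon/2$ cannot be $(\epsilon/2)$-removable, so it has $t(C_5,W)\ge\delta(\epsilon/2)$. Among such $W$, choose one minimizing
\[
\log t(C_5,W)+T\,\EE(U-W).
\]
Write $t=t(C_5,W)<2\delta(\epsilon)$, and let $W_j$ be the $j$-fold composition $W\circ\dots\circ W$. Comparing $W$ with $U$ shows that $\EE(U-W)<\epsilon/2$. We are therefore free to decrease $W$ slightly at any pair where it is positive. Differentiating gives
\begin{equation}\label{eq:load}
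W_4(x,y)\le Tt\qquad\text{whenever }W(x,y)>0.
\end{equation}

Choose $(x_i)_{i\in\ZZ/5\ZZ}$ with density $t^{-1}\prod_iw_i$, where $w_i=W(x_i,x_{i+1})$. Denote its marginal and conditional densities, relative to the product measure, by $\pi$. The ratios $1/\pi(x_i)$ and $\pi(x_i\mid x_S)/\pi(x_i\mid x_{S'})$, for $S\subseteq S'\not\ni i$, all have mean at most $1$. There are $410$ of them, so with probability at least $1/2$ they are all at most $1000$. Call such a tuple \emph{typical}. Write $X\preceq Y$ if $X\le T^{O(1)}Y$, and $X\approx Y$ if also $Y\preceq X$.

Consider a typical tuple. The chain rule gives $\pi(x_S)\succeq1$ for every $S$. By \eqref{eq:load}, $\pi(x_i,x_{i+1})\le Tw_i\le T$, so $\pi(x_i,x_{i+1})\approx w_i\approx1$. The density of $x_i$ given the other four coordinates is
\[
a_i=\pi(x_i\mid x_{i-1},x_{i+1})=\frac{w_{i-1}w_i}{W_2(x_{i-1},x_{i+1})},
\]
and
\[
a_i\preceq\pi(x_{i-1},x_i,x_{i+1})\approx\pi(x_{i+1}\mid x_{i-1},x_i)\preceq a_{i+1}.
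\]
Going around the cycle, we find that all of these quantities are $\approx a_1$. By typicality, so is $\pi(x_{i+1}\mid x_S)$ whenever $i-1,i\in S$ and $i+1\notin S$. The chain rule now gives $1/t\approx a_1^3$. Since $\pi(x_{i-1},x_i,x_{i+1})=w_{i-1}w_iW_3(x_{i+1},x_{i-1})/t$, we conclude, using \eqref{eq:load} for $j=3$, that
\begin{equation}\label{eq:detour}
W_{j+1}(x_i,x_{i+j+1})\le(Rt^{1/3})^j\qquad\text{for all $i$ and }j=1,2,3,
\end{equation}
where $R=T^{O(1)}$.

Let $m=\lfloor1/(100Rt^{1/3})\rfloor$. If this is zero, the lemma holds with $m=1$. Otherwise, sample five parts of $m$ independent points each, and join points in consecutive parts independently with probability given by $W$. The expected number of 5-cycles with a typical tuple is at least $m^5t/2$.

A \emph{detour} of a 5-cycle is another 5-cycle that differs from it in exactly one, two, or three consecutive parts. By \eqref{eq:detour}, conditional on a given typical 5-cycle, its expected number of detours is at most $5\sum_{j=1}^3100^{-j}<1/2$. So some outcome has at least $m^5t/4\ge T^{-O(1)}m^2$ 5-cycles with no detour. Such a cycle shares no edge with another 5-cycle, since a maximal run of parts on which the two differ would give a detour. These cycles therefore form a pentagon system. Finally, $m\ge1/(200Rt^{1/3})\ge\delta(\epsilon)^{-1/3}T^{-O(1)}$.
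\end{proof}

\end{document}
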